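\documentclass[reqno]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mb}{\partial_*}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A short classification of Morse boundaries of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zbinden's theorem that the Morse boundaries of closed 3-manifold groups have exactly nine homeomorphism types, which can be read off from the geometric decomposition. All non-compact cases are handled by one back-and-forth argument.
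\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb G$ of a finitely generated group \cite{CS15,Cor17} is a quasi-isometry invariant built from the rays of $G$ that behave like rays in a hyperbolic space. The first non-compact examples to be identified up to homeomorphism are due to Charney, Cordes and Sisto \cite{CCS}: non-geometric graph manifolds give the $\omega$-Cantor space, and cusped hyperbolic 3-manifolds give the $\omega$-Sierpi\'nski curve. Zbinden then settled the case of all closed 3-manifolds.

\begin{theorem}[\cite{Zbi22}]\label{thm:light}
As $M$ ranges over the closed connected 3-manifolds, $\mb\pi_1(M)$ takes exactly nine values up to homeomorphism. The value is determined by the geometric decomposition of $M$.
\end{theorem}

The full statement, with the nine spaces and the manifolds that produce each, is Theorem~\ref{thm:main}.

The proof in \cite{Zbi22} modifies the group in three stages. It makes the edge groups trivial, using relative hyperbolicity. It then applies a theorem on free products from \cite{Zbi21}, and finally removes the factors with empty Morse boundary. Each stage needs its own bijections between groups or coset spaces, with control of Morse gauges in both directions. We replace all three stages by Theorem~\ref{thm:unique} below.

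By a \emph{lattice} we mean the fundamental group of an orientable finite volume hyperbolic 3-manifold, which may be \emph{closed} or \emph{cusped}. A group is \emph{Morseless} if its Morse boundary is empty. A finite graph of finitely generated groups, with fundamental group $G$ and Bass--Serre tree $T$, is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item every vertex group is a lattice or is Morseless;
\item every edge group is trivial or $\Z^2$, and is undistorted in $G$;
\item for some $k\geq1$, only the identity fixes a segment of length $k$ in $T$ pointwise;
\item every vertex of $T$ has valence at least two, and $G$ is not hyperbolic.
\end{enumerate}

\begin{theorem}\label{thm:unique}
Let $G$ and $G'$ be the fundamental groups of two admissible graphs of groups. Suppose that closed lattices occur as vertex groups in both or in neither, and likewise for cusped lattices. Then $\mb G\cong\mb G'$.
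\end{theorem}

The homeomorphism we build does not respect the trees. We first show that the components of $\mb G$ are points and boundaries of lattice vertex groups, and that each kind is dense in suitable compact subsets. This leaves enough room to extend a partial homeomorphism over any compact set. The extension is only asked to be an embedding, and its image may lie in as large a Morse stratum as we like. Surjectivity comes from going back and forth, so no Morse gauges ever have to be matched.

Several ideas come from earlier work. Describing a Morse ray by its itinerary in $T$ and its tail follows \cite{MS15,Zbi21,Zbi22}. The components of the Morse boundary of a graph of groups were studied in \cite{FK22}, and their smallness in \cite{KMZ24,CKR26}. Proposition~\ref{prop:thick} is a local-to-global statement in the spirit of \cite{RST22,AZ26}. We prove what we need of these facts directly. Theorem~\ref{thm:unique} is a non-compact analogue of \'Swi\k{a}tkowski's characterisation of dense amalgams \cite{Swi16}. Extending homeomorphisms along an exhaustion by nowhere dense compact sets is the method of \cite{CCS}, and placing small clopen sets according to nearest points goes back to Knaster and Reichbach \cite{KR53}. We use no result of \cite{Zbi21,Zbi22}. The auxiliary Theorems 1.2 and 1.3 of \cite{Zbi22} allow more general vertex groups, and we do not reprove them.

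\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:boundary} describes the Morse boundary of an admissible graph of groups. Section~\ref{sec:homeo} proves Theorem~\ref{thm:unique}, and Section~\ref{sec:main} deduces the classification.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} In a graph, points are vertices and paths are edge paths parametrised by length. A family of quasi-geodesics is \emph{uniformly Morse} if its members share their quasi-geodesic constants and a Morse gauge. We write $\mathcal N_r$ for closed $r$-neighbourhoods.

\subsection{Morse boundary}
A \emph{gauge} is a non-decreasing function $N(\lambda,\eps)$ that is continuous in $\eps$. A quasi-geodesic $\gamma$ is \emph{$N$-Morse} if, for all $s\le t$, every $(\lambda,\eps)$-quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ lies in $\mathcal N_{N(\lambda,\eps)}(\gamma[s,t])$. In a proper geodesic space $Z$ with basepoint $o$, the \emph{stratum} $\mb^NZ$ consists of the asymptoty classes, or \emph{endpoints}, of $N$-Morse geodesic rays from $o$. The Morse boundary $\mb Z$ is the direct limit of the strata. We use the following standard facts; for the first two see \cite{Cor17,CCM19,Liu21}.

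\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A quasi-geodesic segment with endpoints near a Morse quasi-geodesic is Morse and stays near it. The same holds for a quasi-geodesic ray that starts near a Morse ray and is asymptotic to it. Every Morse quasi-geodesic ray is asymptotic to a geodesic ray. If two sides of a geodesic triangle, possibly with ideal vertices, are Morse, so is the third. A quasi-geodesic in an undistorted subspace that is Morse in $Z$ is Morse in the subspace. In each case the resulting bounds and gauges depend only on the given ones.

\item\label{M2} The strata are compact, metrisable and closed in $\mb Z$. Every compact set lies in a stratum \cite[Lemma 4.1]{CD19}. If $x_m\to x$ in a stratum, then the geodesic rays from $o$ to $x_m$ subconverge to a ray with endpoint $x$. Suppose that $x_m,y_m$ are the endpoints of uniformly Morse rays from $o$ through points $p_m,q_m$, with $d(p_m,q_m)$ bounded and $d(o,p_m)\to\infty$. Then the distance from $x_m$ to $y_m$, in a stratum containing all these endpoints, tends to $0$.

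\item\label{M3} If a group is not hyperbolic and its Morse boundary is non-empty, then this boundary is not compact \cite{CD19}, and each stratum is nowhere dense in some larger stratum \cite[Lemma 4.3]{CCS}.

\item\label{M4} In a Morseless group, $N$-Morse geodesics have length bounded in terms of $N$. Otherwise, translates of them would subconverge to a Morse ray.
\end{enumerate}

By \cite[Theorems 1.1 and 1.5]{CCS}, $\mb(\Z^2*\Z^2)$ is the $\omega$-Cantor space, and all cusped lattices have the same Morse boundary, the $\omega$-Sierpi\'nski curve $\Sigma$. The space $\Sigma$ is an increasing union of Sierpi\'nski curves, so it is connected. It is not compact. Closed lattices have boundary $S^2$.

\subsection{Graphs of groups}
Fix an admissible graph of groups and let $Z\to T$ be the usual tree of Cayley graphs. This is a locally finite graph on which $G$ acts freely and cocompactly. Over a vertex $v$ of $T$ lies the \emph{chamber} $Z_v$, a Cayley graph of the stabiliser $G_v$. The edges of $Z$ over an oriented edge $e$ of $T$ are called \emph{crossings}. Their initial vertices form a $G_e$-orbit $W_e$ in a chamber, called a \emph{wall}. Every vertex of $Z$ is the initial vertex of a crossing, and each ball meets the walls of only finitely many edges of $T$. A path in $Z$ is \emph{reduced} if its image in $T$ does not backtrack.

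Walls are undistorted by (A2). Hence so are chambers: a path that leaves a chamber can only return through the same wall, and the excursion can be replaced by a path of comparable length in the chamber.

A geodesic $\beta$ of $Z$ can be \emph{straightened} to a reduced path, as follows. Keep the crossing by which $\beta$ leaves its first chamber for good, then the crossing by which it leaves the next chamber for good, and so on. Replace the remaining parts of $\beta$ by geodesics of the chambers. If $\beta$ is a ray that returns forever to the chamber reached last, finish with a limit of chamber geodesics to the return points. Straightening shows that, for some constant $C$, any $x,y\in Z$ are joined by a reduced path of length at most $C\,d(x,y)$.

\begin{lemma}\label{lem:walls}
\begin{enumerate}[label=(\roman*)]
\item An $N$-Morse geodesic with both endpoints in $\mathcal N_r(W_e)$ has length bounded in terms of $N$ and $r$.
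\item If $e,e'$ are the first and last edges of a segment of length $k$ in $T$, then $\mathcal N_r(W_e)\cap\mathcal N_r(W_{e'})$ has diameter bounded in terms of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Join points of $W_e$ near the two endpoints by a geodesic for the word metric of $G_e$. By \ref{M1} it is uniformly Morse in $Z$, hence in $G_e$. Since $G_e$ is Morseless, \ref{M4} applies.

(ii) There are finitely many $G$-orbits of triples $(z,e,e')$ with $z$ in this intersection. By (A3), each orbit contains at most one triple with given $(e,e')$. So the intersections are finite, and the non-empty ones fall into finitely many orbits.
\end{proof}

\section{Admissible graphs of groups and their Morse boundary}\label{sec:boundary}

\subsection{Thick paths}
We equip each chamber with a map $\theta\colon Z_v\to\HH^3$, chosen for one chamber in each orbit and transported by $G$. If $G_v$ is Morseless, $\theta$ is constant. If $G_v$ is a lattice, let $\Omega\subset\HH^3$ be the complement of an invariant family of open horoballs at the cusps, at pairwise distance at least $1$. For a closed lattice, $\Omega=\HH^3$. Let $\theta\colon Z_v\to\Omega$ be an orbit map. It is a quasi-isometry for the length metric of $\Omega$, and it is Lipschitz and proper as a map to $\HH^3$.

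A subgroup $\Z^2$ of a lattice is parabolic. So the image of a wall in a lattice chamber is a point, or lies on a horosphere parallel to a component of $\partial\Omega$ and at uniformly bounded distance from it. Consequently:
\begin{equation}\label{eq:horo}
\text{for $x,y$ in one wall, $[\theta x,\theta y]\cap\mathcal N_r(\Omega)$ has length bounded in terms of $r$.}
\end{equation}

\begin{definition}
A reduced path $\gamma$ in $Z$ is \emph{$n$-thick} if
\[
d_{\HH}\bigl(\theta\gamma(s),\theta\gamma(t)\bigr)\geq |s-t|/n-n
\]
whenever $\gamma(s)$ and $\gamma(t)$ lie in the same chamber.
\end{definition}

Thickness is $G$-invariant, passes to subpaths, and is checked one chamber at a time. Reduced paths of length at most $n$ are $n$-thick. An $n$-thick path spends time at most $n^2$ in each Morseless chamber.

\begin{lemma}\label{lem:local}
For every $N$ there is $n$ such that every $N$-Morse geodesic of a chamber is $n$-thick.
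\end{lemma}

\begin{proof}
For Morseless chambers this is \ref{M4}, and for closed lattices $\theta$ is a quasi-isometry. In the cusped case it suffices, by \ref{M1}, to show that uniformly Morse geodesics $\sigma$ of $\Omega$ are uniform quasi-geodesics of $\HH^3$.

The boundary horospheres are isometrically embedded Euclidean planes in $\Omega$, and $\sigma$ is a $C^1$ concatenation of hyperbolic geodesic arcs and straight arcs in these planes \cite[II.11.27, II.11.34]{BH99}. As $\sigma$ is Morse, the straight arcs have bounded length. A hyperbolic arc between two of them has length at least $1$.

Consider the hyperbolic half-space ahead of $\sigma(t)$ that is bounded by the plane orthogonal to $\sigma$ at $\sigma(t)$. It decreases with $t$ along arcs of either kind; along a straight arc the planes are parallel vertical planes in the upper half-space model. The planes at the two ends of a hyperbolic arc are as far apart as the arc is long. So $d_\HH(\sigma(s),\sigma(t))$ is at least the total length of the hyperbolic arcs in $\sigma[s,t]$, which is bounded below linearly in $t-s$.
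\end{proof}

\begin{proposition}\label{prop:thick}
For each $n$, the $n$-thick paths are uniformly Morse quasi-geodesics. Conversely, for every $N$ there is $n$ such that every $N$-Morse geodesic ray is asymptotic to an $n$-thick ray with the same initial point.
\end{proposition}

\begin{proof}
For the converse, straighten the ray. By \ref{M1}, the chamber geodesics used stay close to the ray and are uniformly Morse in their chambers. Lemma~\ref{lem:local} applies to them.

For the first claim it is enough to consider a finite $n$-thick path $\gamma$. Let $Z_{v_0},\dots,Z_{v_m}$ be its chambers, let $Z_\gamma$ be their union, and let $I_i$ be the set of times it spends in $Z_{v_i}$.

\emph{Step 1: a projection $\rho\colon Z\to\Z$.} For $x\in Z_{v_i}$, let $\rho(x)$ be a time $t\in I_i$ minimising $d_\HH(\theta x,\theta\gamma(t))$. Each component of $Z\setminus Z_\gamma$ is attached to $Z_\gamma$ along one wall. Let $\rho$ be constant on the component, equal to its value at some point of that wall.

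Nearest point projection to a quasi-geodesic of $\HH^3$ has the following standard property, for some integer $c=c(n)\geq n^2$ and hence for all larger $c$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $x,y\in Z_{v_i}$ and $|\rho x-\rho y|>c$, then $G_{v_i}$ is a lattice, and $[\theta x,\theta y]$ has a subsegment of length at least $|\rho x-\rho y|/c$ in $\mathcal N_c(\theta\gamma(I_i))$.
\end{enumerate}
It follows that $\rho$ varies boundedly along each edge of $Z_{v_i}$ and, by \eqref{eq:horo}, on each wall in $Z_{v_i}$. Also $|\rho\gamma(t)-t|\le n^2$ by thickness. So $\rho$ varies boundedly along a crossing from $Z_{v_{i-1}}$ to $Z_{v_i}$, since its endpoints lie in the same two walls as those of the crossing used by $\gamma$. After enlarging $c$ we therefore have:
\begin{enumerate}[label=(P\arabic*),resume]
\item\label{P2} $|\rho x-\rho y|\le c\,d(x,y)$ for all $x,y\in Z$, and $|\rho\gamma(t)-t|\le c$ for all $t$.
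\end{enumerate}
In particular $\gamma$ is a quasi-geodesic with constants depending only on $n$.

\emph{Step 2: contraction.} Put $c'=(2k+1)c$. We claim that for every $R$ there is $D=D(n,R)$ such that
\begin{equation}\label{eq:contr}
d(x,y)\le R\ \text{ and }\ |\rho x-\rho y|>c'\quad\Longrightarrow\quad d(x,\gamma)\le D.
\end{equation}
Join $x$ to $y$ by a reduced path $\beta$ of length at most $CR$. Since $\rho x\neq\rho y$, it meets $Z_\gamma$. It does so in consecutive chambers, from $Z_{v_i}$ to $Z_{v_j}$ say, and then $\rho x\in I_i$ and $\rho y\in I_j$.

Suppose $|i-j|\geq k$. The part of $\gamma$ between the times $\rho x$ and $\rho y$ has length at most $cR$, and it crosses $k$ consecutive edges of $T$ that $\beta$ also crosses. So $x$ and $\gamma(\rho x)$ are both within $(c+C)R$ of the walls of the first and the last of these edges. Lemma~\ref{lem:walls}(ii) bounds $d(x,\gamma(\rho x))$.

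Suppose $|i-j|<k$. Along $\beta$, the function $\rho$ changes only on at most $k+1$ crossings and at most $k$ subpaths in chambers $Z_{v_h}$. By the choice of $c'$, one of these subpaths has endpoints $x',y'$ with $|\rho x'-\rho y'|>c$. The length of $[\theta x',\theta y']$ is bounded in terms of $R$, so \ref{P1} bounds the distance from $\theta x'$ to $\theta\gamma(I_h)$. Since $\theta$ is proper, this bounds $d(x',\gamma)$ and hence $d(x,\gamma)$.

\emph{Step 3: the Morse property.} The rest is the usual argument. Let $\lambda$ be a quasi-geodesic joining the endpoints of $\gamma$. By \cite[III.H.1.11]{BH99} we may assume that it is a path whose subpath between any two points $p,q$ has length at most $\kappa d(p,q)+\kappa$, for an integer $\kappa$ depending only on the quasi-geodesic constants. Take $R=2\kappa c'$ and the corresponding $D$.

Consider a maximal subpath of $\lambda$ outside $\mathcal N_D(\gamma)$, with endpoints $p,q$ and length $\ell$. By \eqref{eq:contr}, $|\rho p-\rho q|\le c'(\ell/R+1)$. Both $p$ and $q$ are within $D+1$ of $\gamma$, so \ref{P2} gives $d(p,q)\le\ell/(2\kappa)+D'$ for some $D'=D'(n,\kappa)$. Thus $\ell\le\ell/2+\kappa D'+\kappa$, which bounds $\ell$.
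\end{proof}

\subsection{Cones and components}
Fix $o\in Z$, root $T$ at the vertex below $o$, and put $X=\mb Z$. Let $X_n\subset X$ be the set of endpoints of $n$-thick rays from $o$, and let $L_n$ be its closure. By Proposition~\ref{prop:thick}, each $X_n$ lies in a stratum and each stratum lies in some $X_n$. Hence \emph{$X$ is the direct limit of the compact metrisable spaces $L_1\subset L_2\subset\cdots$.}

By Lemma~\ref{lem:walls}(i), a Morse ray eventually leaves every neighbourhood of a given wall. So asymptotic Morse rays end up on the same side of it. The \emph{cone} $U_v\subset X$ of a vertex $v$ of $T$ is the set of endpoints of Morse rays that eventually stay in the chambers of $v$ and its descendants. Two cones are disjoint unless one vertex descends from the other. Put
\[
P_v=U_v\setminus\bigcup\{U_w\mid w\text{ is a child of }v\}.
\]
We call the non-empty sets $P_v$ \emph{pieces}. The remaining points of $X$ are those lying in infinitely many cones, and we call them \emph{ends}. The \emph{trace} of a set on a compact set $L\subset X$ is its intersection with $L$. A family of sets is \emph{null} if, for every compact $L$ and every $\eps>0$, only finitely many members have a trace on $L$ of diameter greater than $\eps$.

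\begin{lemma}\label{lem:cones}
\begin{enumerate}[label=(\roman*)]
\item The cones are clopen and form a null family.
\item If $G_v$ is Morseless, then $P_v=\emptyset$. Otherwise the inclusion $Z_v\subset Z$ induces a homeomorphism $\mb Z_v\to P_v$.
\item The components of $X$ are the pieces and the individual ends. They form a null family, and each is an intersection of clopen sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $v$ other than the root, let $W(v)$ be the wall through which one enters $Z_v$ from its parent. By Lemma~\ref{lem:walls}(i), there is a time after which no $N$-Morse geodesic ray from $o$ meets $W(v)$. So an initial segment of fixed length decides whether such a ray ends in $U_v$. By \ref{M2}, $U_v$ is clopen in every stratum, hence in $X$.

Now let $v_m$ be distinct vertices and $x_m,y_m\in U_{v_m}\cap\mb^NZ$. The rays from $o$ to $x_m$ and $y_m$ meet $W(v_m)$ in points $p_m$ and $q_m$. The geodesics $[p_m,q_m]$ are uniformly Morse by \ref{M1}, so their lengths are bounded by Lemma~\ref{lem:walls}(i). Since $d(o,p_m)\to\infty$, \ref{M2} shows that the cones are null.

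(ii) A thick ray ends in $P_v$ exactly when it eventually stays in $Z_v$. This is impossible if $G_v$ is Morseless. In general, by Lemma~\ref{lem:local}, Proposition~\ref{prop:thick} and \ref{M1}, a family of geodesic rays of $Z_v$ is uniformly Morse in $Z_v$ if and only if it is uniformly Morse in $Z$. So the inclusion induces a bijection $\mb Z_v\to P_v$, under which images and preimages of strata lie in strata. It is continuous on strata by \ref{M2}. As strata are compact and $P_v$ is closed, it is a homeomorphism.

(iii) By (i), an end is the only point in the intersection of the cones containing it. So each piece and each end is an intersection of cones and complements of cones. Pieces are connected by (ii), and they are null because $P_v\subset U_v$.
\end{proof}

\subsection{Charts}
Let $Y=S^2\sqcup\Sigma$. Choose one vertex $u$ in each orbit of lattice vertices of $T$. For each, choose a point $o_u\in Z_u$ and a homeomorphism $\iota_u$ from $S^2$ or $\Sigma$ onto $P_u$. A \emph{chart} is a map $\phi=g\circ\iota_u$ with $g\in G$. Its image is $P_{gu}$, and its \emph{centre} is $go_u$. Every point of a lattice chamber is the centre of a chart. For $A\subset Y$, we write $\phi(A)$ for the image of the part of $A$ in the domain of $\phi$.

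Let $\Phi_n$ be the set of charts whose centre is joined to $o$ by an $n$-thick path. Every piece that meets $X_n$ is the image of a chart in $\Phi_n$, because a thick ray ending in $P_v$ enters $Z_v$.

\begin{lemma}\label{lem:charts}
If $A\subset Y$ and $L\subset X$ are compact, then $\bigcup_{\phi\in\Phi_n}\phi(A)$ and $\bigcup_{\phi\in\Phi_n}\phi^{-1}(L)$ are relatively compact.
\end{lemma}

\begin{proof}
For $\phi=g\iota_u\in\Phi_n$, consider the triangle with vertices $o$, $go_u$ and $\phi(y)$. The sides $[o,go_u]$ are uniformly Morse. If $y\in A$, then the sides from $go_u$ to $\phi(y)$ are uniformly Morse, being translates of rays from $o_u$ to the compact set $\iota_u(A)$. By \ref{M1}, the points $\phi(y)$ lie in one stratum. If instead $\phi(y)\in L$, then the sides from $o$ to $\phi(y)$ are uniformly Morse. By \ref{M1} and translation by $g^{-1}$, the points $\iota_u(y)$ lie in one stratum. Its preimage under each of the finitely many closed embeddings $\iota_u$ is compact.
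\end{proof}

\begin{lemma}\label{lem:room}
Let $K\subset X$ and $A\subset Y$ be compact. For all large $n$, the set $L_n$ is non-empty and contains $K$ as a nowhere dense subset. Moreover, every non-empty open subset $O$ of $L_n$ contains
\begin{enumerate}[label=(\roman*)]
\item at least two ends, and
\item for each chosen lattice vertex $u$, a set $\phi(A)$ with $\phi=g\iota_u\in\Phi_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tree $T$ is not a line, since otherwise $G$ would be virtually cyclic by (A3). So it has a vertex of valence at least three. As $T$ has no leaves and $T/G$ is finite, every half-tree contains vertices of every orbit. Hence every crossing $\tau$ is the first edge of
\begin{enumerate}[label=(\alph*)]
\item two reduced paths whose last edges are crossings into disjoint half-trees, and
\item a reduced path whose last edge is a crossing into a chamber of any prescribed orbit.
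\end{enumerate}
There are finitely many orbits of crossings, so all these paths can be chosen of length at most some $n_0$. Iterating (a), we find two $n_0$-thick rays that start with $\tau$, contain infinitely many crossings, and run into disjoint half-trees. In particular $X\neq\emptyset$, and the claim about $K$ follows from \ref{M3}.

Take $n\geq n_0$ so large that, for each $u$, the geodesic rays of $Z_u$ from $o_u$ to $\iota_u(A)$ are $n$-thick. This is possible by Lemma~\ref{lem:local}. The set $O$ contains the endpoint of an $n$-thick ray $\gamma$ from $o$. By \ref{M2}, it contains the endpoint of every $n$-thick ray that begins with a long enough initial segment of $\gamma$.

Arbitrarily long initial segments of $\gamma$ can be followed by a crossing $\tau$ without backtracking in $T$. This is clear if $\gamma$ contains infinitely many crossings. Otherwise $\gamma$ eventually avoids the wall through which it entered its last chamber, and any crossing at a late point of $\gamma$ will do.

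Continuing from $\tau$ along the two rays found above gives (i). For (ii), continue as in (b) to a point $go_u$, and then along the $g$-translates of the rays from $o_u$ to $\iota_u(A)$. All resulting rays are $n$-thick, so $g\iota_u\in\Phi_n$ and $g\iota_u(A)\subset O$.
\end{proof}

\section{Homeomorphisms of the Morse boundary}\label{sec:homeo}

Let $G$ and $G'$ be as in Theorem~\ref{thm:unique}, and mark the objects belonging to $G'$ with a prime. For a compact set $K$, let $\widehat K$ be the union of the components that meet $K$. This set is closed. Indeed, by Lemma~\ref{lem:cones}(iii) and compactness, a component that misses $K$ lies in a clopen set that misses $K$, and such a clopen set misses $\widehat K$.

\begin{proposition}\label{prop:extend}
Let $K\subset L\subset X$ and $K'\subset X'$ be non-empty compact sets. Every homeomorphism $f\colon\widehat K\to\widehat{K'}$ extends to a homeomorphism $F\colon\widehat L\to\widehat{F(L)}$.
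\end{proposition}

\begin{proof}
The map $f$ sends components onto components. So we may replace $K$ by $L\cap\widehat K$ and $K'$ by the image of this set, without changing $\widehat K$ or $\widehat{K'}$. Choose $m$ with $L\subset X_m$, and a chart $\phi_v\in\Phi_m$ for each piece $P_v$ that meets $L$. By Lemma~\ref{lem:charts}, some compact $A\subset Y$ contains all the sets $\phi_v^{-1}(L)$. Apply Lemma~\ref{lem:room} in $X'$ to $K'$ and $A$, and let $L'=L'_n$ be the resulting set. Fix metrics on $L$ and $L'$.

\emph{Step 1: decomposing $L$.} Let $v$ be a vertex with $P_v\cap K=\emptyset$. The compact set $K\cap U_v$ is covered by the disjoint open cones of the children of $v$, so only finitely many of these cones meet $K$. Remove them from $L\cap U_v$ and call the result $V_v$. It is clopen in $L$ and misses $K$. If $V_v\ne\emptyset$, we call $v$ a \emph{node} and put $B_v=L\cap P_v$.

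A node $w$ is a \emph{successor} of a node $v$ if $w$ is a child of $v$ and $U_w\cap K=\emptyset$. Add a root node $\star$ with $V_\star=L$ and $B_\star=K$, whose successors are the nodes that are not yet successors. Then for every node $v$,
\begin{equation}\label{eq:dec}
V_v=B_v\sqcup\bigsqcup\{V_w\mid w\text{ is a successor of }v\}.
\end{equation}
For $v\neq\star$ this holds by definition. For $v=\star$ it follows from two observations. First, each $x\in L\setminus K$ lies in some $V_w$, since either $x$ is in a piece that misses $K$, or $x$ is an end and so lies in a cone that misses $K$. Second, if $V_w$ meets $V_{w'}$, then one of $w,w'$ is reached from the other by passing to successors.

The sets $V_w$ form a null family. By \eqref{eq:dec}, a point of $L$ either lies in exactly one $B_v$, or is an end and is the only point in the intersection of the sets $V_v$ along an infinite chain of successors.

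\emph{Step 2: defining $F$ on $L$.} Choose numbers $\eps_w>0$, indexed by the nodes, of which only finitely many exceed any given positive number. Starting with $V'_\star=L'$, we recursively assign to each node $v$ a non-empty trace $V'_v$ of a cone on $L'$, and define $F$ on $B_v$.

Suppose that $V'_v$ is given. If $v=\star$, let $F=f$ on $B_v$. If $v\ne\star$ and $B_v\neq\emptyset$, use Lemma~\ref{lem:room}(ii) to choose $\phi'_v\in\Phi'_n$ with the same domain as $\phi_v$ and with $\phi'_v(A)\subset V'_v$. This is where the hypothesis on vertex groups is used. Let $F=\phi'_v\phi_v^{-1}$ on $B_v$. In both cases put $B'_v=F(B_v)$. For each successor $w$ of $v$, pick a point $b_w\in B_v$ nearest to $V_w$ and put $b'_w=F(b_w)$. If $B_v=\emptyset$, pick an end in $V'_v$, and let it serve both as the only point of $B'_v$ and as every $b'_w$.

The compact set $B'_v$ is nowhere dense in $L'$ by Lemma~\ref{lem:room}, since it is either $K'$ or a subset of one component.

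Now treat the successors $w$ of $v$ one at a time. Consider the points of $V'_v$ at distance less than $\eps_w$ from $b'_w$ that lie neither in $B'_v$ nor in the sets assigned to earlier successors. Those finitely many sets are closed and miss $B'_v$, so these points form a non-empty open subset of $L'$. This subset contains an end, and hence contains the trace of a small cone around that end. Let $V'_w$ be this trace.

Along an infinite chain of successors the sets $V'_v$ decrease strictly. Their intersection is therefore a single end of $X'$, and we let $F$ send the corresponding end in $L$ to it. This defines $F\colon L\to L'$ with $F(V_v)\subset V'_v$ for all $v$. Two points of $L$ that are not in a common $B_v$ have images separated by a cone. Thus $F$ is injective, and it sends points of different components to different components.

\emph{Step 3: $F$ is continuous on $L$.} At a point given by an infinite chain, this holds because the sets $V_v$ are open and $\diam V'_v\le2\eps_v$. Let $x_i\to x\in B_v$. As $V_v$ is open and $F$ is continuous on $B_v$, we may assume that $x_i\in V_{w_i}$ for successors $w_i$ of $v$. Each successor occurs only finitely often, since $V_w$ is closed and misses $x$. Therefore
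\[
d(x_i,b_{w_i})\le\diam V_{w_i}+d(x_i,x)\longrightarrow0
\qquad\text{and}\qquad
d\bigl(F(x_i),F(b_{w_i})\bigr)\le\eps_{w_i}\longrightarrow0 .
\]
So $b_{w_i}\to x$ in $B_v$, and $F(x_i)\to F(x)$. Since $L$ is compact, $F$ is a homeomorphism from $L$ onto $F(L)$.

\emph{Step 4: extending to $\widehat L$.} Extend $F$ by $f$ on $\widehat K$, and by $\phi'_v\phi_v^{-1}$ on each remaining piece $P_v$ that meets $L$. This gives a bijection $\widehat L\to\widehat{F(L)}$ that maps each component homeomorphically onto a component. As $\widehat L$ is closed in the direct limit $X$, it suffices to check continuity on compact sets $Q$ with $L\subset Q\subset\widehat L$. We have
\[
F(Q)\subset F(L)\cup f(Q\cap\widehat K)\cup\bigcup_v\phi'_v\phi_v^{-1}(Q),
\]
so $F(Q)$ is relatively compact by both parts of Lemma~\ref{lem:charts}.

Let $x_i\to x$ in $Q$. After passing to a subsequence, the $x_i$ lie either in one component or in pairwise distinct components. In the first case $F(x_i)\to F(x)$, as components are closed. In the second, choose $y_i\in L$ in the component of $x_i$. The components of $X$ are null, so $y_i\to x$. Hence $x\in L$, and $F(y_i)\to F(x)$ by Step 3. The components of $X'$ are null as well, so $F(x_i)\to F(x)$. Thus $F$ is continuous. The same argument, with $F(L)$ in place of $L$, applies to $F^{-1}$.
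\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Start with the map that sends one end of $X$ to one end of $X'$. Apply Proposition~\ref{prop:extend} alternately to the current map and to its inverse, so that after $2i$ steps the domain contains $L_i$ and the image contains $L'_i$. The union of these maps is a bijection $X\to X'$. It is continuous on every $L_i$, and its inverse is continuous on every $L'_i$. Hence it is a homeomorphism of the direct limits.
\end{proof}

\section{Proof of the main result}\label{sec:main}

Passing to a finite cover does not change the Morse boundary. As in \cite{Zbi22}, we replace a non-orientable manifold by its orientation cover and use the decomposition of that cover. By geometrisation (see \cite{AFW15}), each prime factor of a closed orientable 3-manifold is either geometric, or is cut by a non-empty family of JSJ tori into Seifert fibred manifolds and cusped hyperbolic manifolds. We call the latter \emph{cusped parts}.

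Fix a closed lattice $H$ and a cusped lattice $J$. The spaces in (6)--(9) below are those denoted in \cite{Zbi22} by $S^2\,\underline{*}\,S^2$, $S^2\,\underline{*}\,\emptyset$, $\Sigma\,\underline{*}\,\Sigma$ and $S^2\,\underline{*}\,\Sigma$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, orientable 3-manifold. Up to homeomorphism, $\mb\pi_1(M)$ is given by the following list.
\begin{itemize}
\item \textbf{No hyperbolic prime factor and no cusped part:}
\begin{enumerate}[label=(\arabic*)]
\item the empty set, if $M$ has geometry $S^3$, $\R^3$, $\HH^2\times\R$, $\widetilde{SL_2\R}$, $\mathrm{Nil}$ or $\mathrm{Sol}$;
\item two points, if $M$ is $S^2\times S^1$ or $\R P^3\#\R P^3$;
\item the Cantor set, if $M$ is not as in (1) or (2) and every prime factor has geometry $S^3$ or $S^2\times\R$;
\item the $\omega$-Cantor space, otherwise.
\end{enumerate}
\item \textbf{A hyperbolic prime factor but no cusped part:}
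\begin{enumerate}[label=(\arabic*),start=5]
\item $S^2$, if $M$ is prime;
\item $\mb(H*H)$, if $M$ is not prime and every prime factor has geometry $\HH^3$, $S^3$ or $S^2\times\R$;
\item $\mb(H*\Z^2)$, otherwise.
\end{enumerate}
\item \textbf{A cusped part:}
\begin{enumerate}[label=(\arabic*),start=8]
\item $\mb(J*J)$, if no prime factor is hyperbolic;
\item $\mb(H*J)$, if some prime factor is hyperbolic.
\end{enumerate}
\end{itemize}
All nine spaces occur, and no two of them are homeomorphic.
\end{theorem}

\begin{proof}
Let $G=\pi_1(M)$.

\emph{The compact cases.} In (1), $G$ is finite, or quasi-isometric to a product of two unbounded spaces, or virtually solvable and not virtually cyclic. Such groups are Morseless; for the last kind see \cite{DS05}. In (2), (3) and (5), $G$ is respectively two-ended, virtually free with infinitely many ends, and a closed lattice.

In (6), $G$ has infinitely many ends and is a free product of finite groups, copies of $\Z$, and at least one closed lattice. By Papasoglu and Whyte \cite{PW02}, the quasi-isometry type of an accessible group with infinitely many ends is determined by the set of quasi-isometry types of the one-ended vertex groups in a terminal splitting over finite groups. All closed lattices are quasi-isometric to $\HH^3$, so $G$ is quasi-isometric to $H*H$.

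\emph{The cases (4), (7), (8) and (9).} Represent each non-geometric prime factor by its JSJ graph of groups, each $S^2\times S^1$ by a loop of trivial groups, and each other prime factor by a single vertex. Connect these graphs by a tree of edges with trivial groups. The result is a graph of groups for $G$, and we check that it is admissible.

(A1) The group of a Seifert fibred manifold in a JSJ decomposition is virtually the product of $\Z$ and a non-trivial free group, so it is Morseless. The other vertex groups are lattices, or are Morseless by case (1).

(A2) By Kapovich and Leeb \cite[Theorem 1.1]{KL98}, the universal cover of a non-geometric prime factor is bilipschitz to that of a non-positively curved manifold, by a map preserving the JSJ decomposition. So the JSJ torus groups are undistorted in the group of the factor, which is a retract of $G$.

(A3) The JSJ splitting of a non-geometric prime factor satisfies (A3) \cite[Lemma 2.4]{WZ10}. A segment of $T$ either lies in the tree of such a splitting or contains an edge with trivial stabiliser.

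(A4) In the present cases $G$ contains $\Z^2$, and the graph has at least one edge. The group of an edge that is not a loop is a proper subgroup of each adjacent non-trivial vertex group, and the trivial vertex groups carry a loop. So every vertex of $T$ has valence at least two.

A closed lattice occurs as a vertex group exactly when $M$ has a hyperbolic prime factor, and a cusped lattice occurs exactly when $M$ has a cusped part. The one-edge splittings $\Z^2*\Z^2$, $H*\Z^2$, $J*J$ and $H*J$ are also admissible. Theorem~\ref{thm:unique} now gives (4), (7), (8) and (9).

\emph{The nine spaces are distinct.} The spaces (1), (2), (3), (5) and (6) are compact. The first three are totally disconnected and have different cardinalities, (5) is a sphere, and (6) is disconnected and contains a sphere. The other four spaces are not compact, by \ref{M3}. By Lemma~\ref{lem:cones}, their components with more than one point are as follows: none in (4), spheres in (7), copies of $\Sigma$ in (8), and both spheres and copies of $\Sigma$ in (9).

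\emph{The nine spaces occur.} Let $E$ be a closed hyperbolic 3-manifold, and let $E'$ be the double of the compact core of a cusped one. The cases are realised, in order, by
\[
S^3,\quad S^2\times S^1,\quad (S^2\times S^1)\#(S^2\times S^1),\quad T^3\#T^3,\quad E,\quad E\#E,\quad E\#T^3,\quad E',\quad E\#E'.\qedhere
\]
\end{proof}

\end{document}
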